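\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nnZd}{\ZZ_{\geq 0}^d}
\newcommand{\nnRd}{\RR_{\geq 0}^d}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
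\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Monomial power ideals and tropical parking functions]{On the classification of monomial power ideals, and tropical parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarmiento proved that the power ideal of a generic representation of a transversal matroid is monomial. We determine all vector configurations in characteristic zero whose power ideal is monomial: they are those in which a maximal minor vanishes only when the pattern of zero entries forces it to. We also settle the external and internal cases, and show that for these configurations every power ideal below the central one is monomial, with an explicit basis.

We then attach parking functions to an arbitrary tropical matrix, and prove that they form a pure order ideal whose degree sequence is determined by the tropically nonsingular maximal minors. They include both the parking functions of transversal matroids and those of graphs. Stanley's conjecture on matroid $h$-vectors follows for series extensions of cotransversal matroids, and for the duals of frame matroids of gain graphs over torsion-free abelian groups.
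\end{abstract}

\maketitle

\section{Introduction}

A vector configuration $V$ gives rise to a sequence of ideals $\cI_k(V)$, $k\in\ZZ$, each generated by powers of the linear forms that define the hyperplanes spanned by $V$. For $k=1,0,-1$ these are the \defn{external}, \defn{central} and \defn{internal} power ideals of zonotopal algebra, whose Hilbert series are evaluations of the Tutte polynomial~\cite{AP10,HR11}. For smaller $k$ the Hilbert series need not even be a matroid invariant~\cite{AP15}. A recent geometric treatment of the whole sequence is due to Crowley and Larson~\cite{CL26}.

Monomial bases of a particularly simple kind are known in two situations. When $V$ comes from a graph $G$, Postnikov and Shapiro~\cite{PS04} showed that the $G$-parking functions give a basis modulo $\cI_0(V)$. When $V$ represents the transversal matroid of a set system $A$, with algebraically independent nonzero coordinates, Sarmiento~\cite[Theorem~4.1]{Sar18} showed that $\cI_0(V)$ is itself monomial. Its standard monomials, the $A$-parking functions, are the lattice points of a polymatroid.

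Our main result, Theorem~\ref{thm:main}, turns Sarmiento's theorem into a classification. Say that $V$ is in \defn{transversal position} if its matroid is the transversal matroid of its own pattern of nonzero coordinates. We prove that $\cI_0(V)$ is monomial \emph{if and only if} $V$ is in transversal position, and that in this case $\cI_k(V)$ is an explicit monomial ideal for \emph{every} $k\leq 0$. The same criterion holds for the internal ideal when there are no coloops or series pairs, while for $k\geq1$ only trivial examples exist. Corollary~\ref{cor:abstract} is a coordinate-free version, which decides when the central and internal quotient rings are isomorphic to monomial algebras.

Outside transversal position one may still ask for a pure order ideal of monomials with the Hilbert function of the central quotient. Its existence is predicted by Stanley's conjecture that matroid $h$-vectors are pure $O$-sequences~\cite[Conjecture~III.3.6]{Sta96}, applied to the dual of the matroid of $V$. The conjecture is known for cographic matroids~\cite{Mer01}, cotransversal matroids~\cite{Oh13}, series extensions of uniform matroids~\cite{CV12}, positroids~\cite{HLO23} and matroids with a cycle system~\cite{CDMPY25}, among others; see~\cite{Oh26} for a current list and further cases.

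Our second result, Theorem~\ref{thm:tropical}, produces a pure order ideal of ``$C$-parking functions'' from any nonnegative matrix $C$, and computes its degree sequence. Both $G$-parking functions and $A$-parking functions are special cases. We deduce Stanley's conjecture for a class containing the cographic matroids, all series extensions of cotransversal matroids, and the duals of frame matroids over torsion-free abelian groups (Corollary~\ref{cor:stanley}). We do not settle the conjecture in general. The construction is indebted to the work of Dochtermann, Joswig and Sanyal~\cite{DJS12} on monomial ideals of tropical hyperplane arrangements. Almousa, Dochtermann and Smith~\cite[Section~7.9]{ADS22} observed that $G$-parking ideals arise from such arrangements, and proposed using them to define more general parking functions.

Section~\ref{sec:pIdeals} states the known facts on power ideals that we need. Section~\ref{sec:transversal} describes transversal position by means of cyclic flats and gives an example. The classification is proved in Section~\ref{sec:main}. Section~\ref{sec:tropical} treats tropical parking functions and Stanley's conjecture.

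\subsection*{Notation and conventions}

Throughout, $\kk$ is a field of characteristic zero, $[d]:=\{1,\ldots,d\}$, $R:=\kk[x_1,\ldots,x_d]$, and $R_1$ is the space of linear forms. For $J\subseteq[d]$ we put $E_J:=\Span\{x_j\colon j\in J\}\subseteq R_1$, and $\mm_J$ is the ideal generated by $E_J$. A power with exponent at most $0$ means $1$ for a linear form and $R$ for an ideal. The unit vectors are $\bfe_1,\ldots,\bfe_d$, and $\one$ is their sum. Real vectors are compared coordinatewise, and $|q|:=\sum_j q_j$ for $q\in\nnZd$. For matroid terminology we follow~\cite{Oxl11}.

\section{Vector configurations, their cyclic flats and their power ideals}
\label{sec:pIdeals}

Let $V=(v_s\colon s\in S)$ be a configuration of $n=|S|$ vectors spanning $\kk^d$. We write $M=M(V)$ for its matroid, $r$ for the rank function and $M^\perp$ for the dual matroid. For $T\subseteq S$ put
\[
L_T:=\{\ell\in R_1\colon \ell(v_s)=0\text{ for all }s\in T\},\qquad
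\nu(T):=n-d-\bigl(|T|-r(T)\bigr).
\]
Thus $\nu(T)$ is the rank of $S\setminus T$ in $M^\perp$, and it weakly decreases as $T$ grows. The contraction $V/T$ consists of the images of the vectors $v_s$, $s\notin T$, in $\kk^d/\Span\{v_s\colon s\in T\}$. Its space of linear forms is $L_T$.

A flat is \defn{cyclic} if it is a union of circuits. We use three elementary properties. The cyclic flats of $M^\perp$ are the complements of those of $M$. Removing from a flat $F$ the coloops of $M|F$ leaves a cyclic flat $Z$ with $\nu(Z)=\nu(F)$. Finally,
\begin{equation}
\label{eq:strict}
\nu(T)>\nu(Z)\qquad\text{if $Z$ is a cyclic flat and }T\subsetneq Z.
\end{equation}

For a hyperplane $H$ of $M$, let $\ell_H$ span $L_H$ and let $\rho_H:=|S\setminus H|=\nu(H)+1$.

\begin{definition}
For $k\in\ZZ$, the \defn{$k$-th power ideal} and \defn{power algebra} of $V$ are
\[
\cI_k(V):=\bigl(\ell_H^{\rho_H+k}\colon H\text{ hyperplane of }M\bigr),\qquad \cP_k(V):=R/\cI_k(V).
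\]
\end{definition}

The ideal studied in~\cite{Sar18} is $\cI_0(V)$. Our index $k$ corresponds to $k-1$ in~\cite{AP10,AP15,CL26}.

We quote three results. It is enough to know them over $\CC$, since the coordinates of $V$ generate a field that embeds in $\CC$. Write $\cT_M$ for the Tutte polynomial of $M$.

\begin{theorem}[\cite{AP10,AP15,HR11}; see also {\cite[Section~1]{CL26}}]
\label{thm:hilbert}
We have
\begin{align*}
\Hilb(\cP_0(V);z)&=z^{n-d}\,\cT_M(1,z^{-1})=\sum_{T\subseteq S,\ r(T)=d}z^{n-|T|}(1-z)^{|T|-d},\\
\Hilb(\cP_{-1}(V);z)&=z^{n-d}\,\cT_M(0,z^{-1}).
\end{align*}
\end{theorem}

\begin{lemma}[{\cite[Corollary~10.5]{PS04}, \cite[Lemma~2.3]{Sar18}}]
\label{lem:kernel}
Let $\cF_V$ be the quotient of $\kk[y_s\colon s\in S]$ by the squares $y_s^2$ and the products $\prod_{s\in T}y_s$ over cocircuits $T$ of $M$. Then $\cI_0(V)$ is the kernel of the homomorphism $R\to\cF_V$ that sends $\ell\in R_1$ to $\sum_s\ell(v_s)y_s$.
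\end{lemma}

The ring $R$ acts on the polynomial functions on $R_1$, with $\ell\in R_1$ acting as the derivative $\partial_\ell$ in direction $\ell$. Let $\cQ(V)$ be the graded space of polynomial functions annihilated by $\cI_{-1}(V)$. It is the graded dual of $\cP_{-1}(V)$. We regard $v_e$ as the linear function $\ell\mapsto\ell(v_e)$.

\begin{lemma}[{\cite[Section~5.1]{HR11}; see also \cite[Section~1]{CL26}}]
\label{lem:exact}
If $e\in S$ is neither a loop nor a coloop, then multiplication by $v_e$ and restriction to $L_{\{e\}}$ give an exact sequence
\[
0\longrightarrow\cQ(V\setminus e)\longrightarrow\cQ(V)\longrightarrow\cQ(V/e)\longrightarrow0.
\]
\end{lemma}

Deleting or contracting a loop changes none of the objects above. We close the section with some simple observations. The use of derivatives to pass from $k$ to $k-1$ comes from~\cite[Lemma~1]{AP15}.

\begin{lemma}
\label{lem:elementary}
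Let $\ell\in R_1$ be nonzero, and let $J$ index the variables occurring in $\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A monomial ideal that contains $\ell^a$ contains $\mm_J^a$.
\item If $\ell^a\in\cI_k(V)$, then $\ell^{a-1}\in\cI_{k-1}(V)$.
\item If $\cI_k(V)$ is monomial, then so is $\cI_{k-1}(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because multinomial coefficients are nonzero in $\kk$. By the product rule, $\cI_{k-1}(V)$ contains the elements of $\cI_k(V)$ and their first partial derivatives. For $a\geq1$, some partial derivative of $\ell^a$ is a nonzero scalar multiple of $\ell^{a-1}$, and for $a\leq0$ both powers equal $1$. This proves (b). Applied to the forms $\ell_H$, it also shows that $\cI_{k-1}(V)$ is generated by the elements of $\cI_k(V)$ and their first partial derivatives, which gives (c).
\end{proof}

\section{Configurations in transversal position}
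\label{sec:transversal}

The \defn{support system} of $V$ is the set system $A=(A(j)\colon j\in[d])$ with $A(j):=\{s\in S\colon (v_s)_j\neq0\}$. For $J\subseteq[d]$ let $A(J):=\bigcup_{j\in J}A(j)$. The independent sets of the transversal matroid $M(A)$ are the partial transversals of $A$. A nonzero determinant has a nonzero term, so every independent set of $M(V)$ is independent in $M(A)$.

\begin{definition}
The configuration $V$ is in \defn{transversal position} if $M(V)=M(A)$. Equivalently, every maximal minor of $V$ that has a nonzero term in its Leibniz expansion is nonzero.
\end{definition}

The configurations of~\cite{Sar18} have this property. The following reformulation is essentially Brylawski's geometric description of transversal matroids~\cite{Bry75}.

\begin{lemma}
\label{lem:position}
The configuration $V$ is in transversal position if and only if, for every cyclic flat $Z$, the space $L_Z$ equals $E_J$ for some $J\subseteq[d]$.
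\end{lemma}

\begin{proof}
For $T\subseteq S$ let $N(T):=\{j\colon A(j)\cap T\neq\emptyset\}$. The condition on $Z$ says that its vectors span a coordinate subspace, that is, $r(Z)=|N(Z)|$.

Suppose $M=M(A)$. By K\"onig's theorem, $r(T)=\min_{Y\subseteq T}\bigl(|N(Y)|+|T\setminus Y|\bigr)$ for all $T$. Let $Y$ attain the minimum for a cyclic flat $Z$. An element $s\in Z\setminus Y$ would satisfy $r(Z\setminus s)\leq r(Z)-1$, although it lies in a circuit contained in $Z$. Hence $Y=Z$ and $r(Z)=|N(Z)|$.

Conversely, assume the condition and let $T$ be a circuit of $M$. Its closure $Z$ is a cyclic flat, so $|N(T)|\leq|N(Z)|=|T|-1$. Thus $T$ is dependent in $M(A)$, and the two matroids agree.
\end{proof}

\begin{example}
\label{ex:lines}
We borrow a pair of configurations from~\cite{AP15}. Take pairwise nonproportional linear forms $\ell_1,\ell_2,\ell_3$ on $\kk^3$, and let $V$ consist of three general vectors from each plane $\ell_i=0$. The proper cyclic flats are the empty set, with $\nu=6$, and the three triples, with $\nu=5$. Proposition~\ref{prop:presentation} below gives
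\[
\cI_0(V)=(\ell_1^6,\ell_2^6,\ell_3^6)+(x_1,x_2,x_3)^7.
\]
For $(\ell_1,\ell_2,\ell_3)=(x_1,x_2,x_3)$, the configuration is in transversal position and the ideal is monomial. For $(x_1,x_2,x_1+x_2)$ the matroid is the same transversal matroid, but the three forms cannot belong to one coordinate system. By Corollary~\ref{cor:abstract}, $\cP_0(V)$ is then not isomorphic to any monomial algebra. So no criterion in terms of the matroid alone is possible.
\end{example}

\section{Main result}
\label{sec:main}

In this section $V$ is an arbitrary configuration spanning $\kk^d$, with support system $A$.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The central ideal $\cI_0(V)$ is monomial if and only if $V$ is in transversal position.
\item If $V$ is in transversal position, then for every $k\leq0$,
\[
\cI_k(V)=\sum_{\emptyset\neq J\subseteq[d]}\mm_J^{\,|A(J)|-|J|+k+1}.
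\]
\item If every cocircuit of $M$ has at least three elements, then the internal ideal $\cI_{-1}(V)$ is monomial if and only if $V$ is in transversal position.
\item For $k\geq1$, the ideal $\cI_k(V)$ is monomial if and only if every vector of $V$ lies on a coordinate axis.
\end{enumerate}
\end{theorem}

The plan is to recover the spaces $L_Z$ from the orders of nilpotency of linear forms. Nenashev~\cite{Nen18} used this invariant to classify external power algebras. Formula~\eqref{eq:presentation} can also be derived from~\cite[Theorem~1.1 and Proposition~1.3]{CL26}; we give a direct proof.

\begin{proposition}
\label{prop:presentation}
Let $Z$ range over the cyclic flats of $M$. For $a\geq0$ and $k\leq0$,
\begin{align}
\{\ell\in R_1\colon\ell^{a+1}\in\cI_0(V)\}&=\bigcup_{T\subseteq S,\ \nu(T)\leq a}L_T=\bigcup_{\nu(Z)\leq a}L_Z,\label{eq:nilpotent}\\
\cI_k(V)&=\sum_{Z\neq S}(L_Z)^{\nu(Z)+k+1}.\label{eq:presentation}
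\end{align}
\end{proposition}

\begin{proof}
Given $\ell\in R_1$, consider the flat $F=\{s\colon\ell(v_s)=0\}$. The image of $\ell^{a+1}$ in $\cF_V$ is
\[
(a+1)!\sum_{Y}\prod_{s\in Y}\ell(v_s)y_s,
\]
summed over the independent sets $Y$ of $M^\perp$ of size $a+1$. The monomials $\prod_{s\in Y}y_s$ are linearly independent in $\cF_V$. By Lemma~\ref{lem:kernel}, $\ell^{a+1}\in\cI_0(V)$ if and only if $S\setminus F$ contains no such $Y$, that is, $\nu(F)\leq a$. Now $\ell\in L_T$ means $T\subseteq F$, and $F$ contains a cyclic flat $Z$ with $\nu(Z)=\nu(F)$. This proves~\eqref{eq:nilpotent}.

In particular each $\ell_H$ lies in some $L_Z$ with $Z\neq S$ and $\nu(Z)+1=\rho_H$, which gives the inclusion $\subseteq$ in~\eqref{eq:presentation}. Conversely, \eqref{eq:nilpotent} and Lemma~\ref{lem:elementary}(b) give $\ell^{\nu(Z)+k+1}\in\cI_k(V)$ for all nonzero $\ell\in L_Z$. In characteristic zero these powers generate $(L_Z)^{\nu(Z)+k+1}$.
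\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $J\neq\emptyset$ and $T=S\setminus A(J)$. Then $E_J\subseteq L_T$, so $r(T)\leq d-|J|$ and $\nu(T)\leq|A(J)|-|J|$. As in the preceding proof, \eqref{eq:nilpotent} and Lemma~\ref{lem:elementary}(b) show that $\mm_J^{|A(J)|-|J|+k+1}\subseteq\cI_k(V)$.

Conversely, let $Z\neq S$ be a cyclic flat. By Lemma~\ref{lem:position}, $L_Z=E_J$ for some $J\neq\emptyset$. Then $Z=S\setminus A(J)$ and $r(Z)=d-|J|$, so $\nu(Z)=|A(J)|-|J|$. Hence every summand of~\eqref{eq:presentation} appears in the asserted sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Sufficiency follows from (b). Suppose that $\cI_0(V)$ is monomial, and let $Z\neq S$ be a cyclic flat. Let $J$ be minimal with $L_Z\subseteq E_J$. Since $\kk$ is infinite, some $\ell\in L_Z$ involves every $x_j$ with $j\in J$. By~\eqref{eq:nilpotent} and Lemma~\ref{lem:elementary}(a), $\mm_J^{\nu(Z)+1}\subseteq\cI_0(V)$.

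By~\eqref{eq:nilpotent} again, $E_J$ is covered by the finitely many spaces $L_{Z'}$, where $Z'$ is a cyclic flat with $\nu(Z')\leq\nu(Z)$. It therefore lies in one of them. From $L_Z\subseteq E_J\subseteq L_{Z'}$ we get $Z'\subseteq Z$, and~\eqref{eq:strict} forces $Z'=Z$. Thus $L_Z=E_J$, and Lemma~\ref{lem:position} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Sufficiency again follows from (b). Suppose that $\cI_{-1}(V)$ is monomial, and let $Z\neq S$ be a cyclic flat.

Assume first that $M/Z$ is connected. Put $a=\nu(Z)$, and let $J$ be minimal with $L_Z\subseteq E_J$. The set $S\setminus Z$ contains a cocircuit, so $|S\setminus Z|\geq3$ and $a\geq2$. By~\eqref{eq:presentation} and Lemma~\ref{lem:elementary}(a), $\mm_J^a\subseteq\cI_{-1}(V)$. A homogeneous function $f$ of degree $a$ satisfies $\partial_\ell^af=a!\,f(\ell)$. Hence
\begin{equation}
\label{eq:vanish}
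\text{every homogeneous $f\in\cQ(V)$ of degree $a$ vanishes on $E_J$.}
\end{equation}
By Theorem~\ref{thm:hilbert}, the Hilbert series of $\cQ(V/Z)$ is $z^a\cT_{M/Z}(0,z^{-1})$. Its coefficient of $z^{a-1}$ is the beta invariant of $M/Z$, which is positive for a connected matroid with at least two elements~\cite{Cra67}. So there is a nonzero homogeneous $g\in\cQ(V/Z)$ of degree $a-1$.

Let $e\in Z$ be a nonloop. By the hypothesis on cocircuits, $e$ is not a coloop and $M\setminus e$ has no coloops. Contractions of $M\setminus e$ have none either. Since $Z$ is cyclic, $(V\setminus e)/(Z\setminus e)=V/Z$. Contracting the elements of $Z\setminus e$ one at a time and using the surjection in Lemma~\ref{lem:exact}, we find a homogeneous $\tilde g\in\cQ(V\setminus e)$ of degree $a-1$ that restricts to $g$ on $L_Z$. The same lemma gives $v_e\tilde g\in\cQ(V)$, and this product vanishes on $E_J$ by~\eqref{eq:vanish}. The factor $\tilde g$ does not vanish identically on $E_J\supseteq L_Z$, so $v_e$ does. As $e$ was arbitrary, $E_J=L_Z$.

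In general, let $X_1,\ldots,X_c$ be the connected components of $M/Z$. They are the components of the cyclic flat $S\setminus Z$ of the loopless matroid $M^\perp$, so they are cyclic flats of $M^\perp$. Thus $Z_i:=S\setminus X_i$ is a cyclic flat of $M$, and $M/Z_i=(M^\perp|X_i)^\perp$ is connected. The ambient space of $V/Z$ is the direct sum of the spans of the $X_i$, so $L_Z=\bigoplus_iL_{Z_i}$. Each summand is spanned by variables, by the first case, and Lemma~\ref{lem:position} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
If all vectors lie on the axes, each $\ell_H$ is a multiple of a variable. Conversely, let $\cI_k(V)$ be monomial. By Lemma~\ref{lem:elementary}(c), so is $\cI_1(V)$. Consider the homomorphism
\[
R\longrightarrow\kk[y_s\colon s\in S]/(y_s^2\colon s\in S),\qquad \ell\longmapsto\sum_s\ell(v_s)y_s\quad(\ell\in R_1).
\]
It annihilates $\ell^a$ exactly when $a>|\{s\colon\ell(v_s)\neq0\}|$. In particular it annihilates $\cI_1(V)$.

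Let $J$ index the variables of some $\ell_H$, and choose $\ell\in E_J$ with $\ell(v_s)\neq0$ for all $s\in A(J)$. Lemma~\ref{lem:elementary}(a) gives $\ell^{\rho_H+1}\in\cI_1(V)$, so $|A(J)|\leq\rho_H$. Since $S\setminus H\subseteq A(J)$, these two sets coincide. Hence $E_J\subseteq L_H$ and $|J|=1$. So every hyperplane spanned by $V$ is a coordinate hyperplane. A nonzero $v_s$ belongs to a basis, and thus lies on $d-1$ distinct such hyperplanes.
\end{proof}

Part (b) gives the following extension of~\cite[Corollary~4.7]{Sar18}.

\begin{corollary}
\label{cor:basis}
If $V$ is in transversal position and $k\leq0$, then a basis of $\cP_k(V)$ is formed by the monomials whose exponent vectors $q\in\nnZd$ satisfy
\[
\sum_{j\in J}q_j\leq|A(J)|-|J|+k\qquad\text{for all nonempty }J\subseteq[d].
\]
\end{corollary}

By a \defn{monomial algebra} we mean the quotient of a polynomial ring over $\kk$, in finitely many variables, by a monomial ideal. Isomorphisms below are not assumed to be graded.

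\begin{corollary}
\label{cor:abstract}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cP_0(V)$ is isomorphic to a monomial algebra;
\item $R_1$ has a basis such that, for every cyclic flat $Z$, a subset of it spans $L_Z$.
\end{enumerate}
If $M$ has no coloops, that is, if $\cP_{-1}(V)\neq0$, then they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $\cP_{-1}(V)$ is isomorphic to a monomial algebra.
\end{enumerate}
A matroid has a representation over $\kk$ satisfying \textup{(i)} if and only if it is transversal.
\end{corollary}

\begin{proof}
Suppose $0\neq\cP_k(V)\cong\kk[y_1,\ldots,y_p]/N$, with $N$ monomial and, without loss of generality, containing no variable. Both rings are Artinian and standard graded, so each is its own associated graded ring with respect to its unique maximal ideal. Hence there is a graded isomorphism. Lift the images of the $y_i$ to $R_1$, and adjoin a basis of $R_1\cap\cI_k(V)$. In the resulting coordinates $\cI_k(V)$ is monomial.

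Theorem~\ref{thm:main} and Lemma~\ref{lem:position} now show that (i) and (ii) are equivalent and imply (iii). The last assertion follows too, since a transversal matroid of rank $d$ has a presentation by $d$ sets, and a general matrix with that support is in transversal position.

We prove that (iii) implies (ii) by induction on $d$, the case $d=0$ being trivial. If $M$ has no cocircuit of size two, Theorem~\ref{thm:main}(c) applies. Otherwise let $H=S\setminus\{e,e'\}$ be a hyperplane. Then $e'$ is a coloop of $M\setminus e$, so $\cQ(V\setminus e)=0$. By Lemma~\ref{lem:exact} and duality, the inclusion $L_{\{e\}}\subseteq R_1$ induces an isomorphism $\cP_{-1}(V/e)\cong\cP_{-1}(V)$. By induction, $L_{\{e\}}$ has a basis as in (ii) for $V/e$. Adjoin $\ell_H$ to obtain a basis of $R_1$.

Let $Z$ be a cyclic flat of $M$. The set $Z\setminus e$ is a union of circuits of $M/e$, so its closure there is a cyclic flat, and $L_Z\cap L_{\{e\}}$ is spanned by part of the basis. If $e\in Z$, this space is $L_Z$. If $e\notin Z$, then $e'\notin Z$, because a circuit cannot meet the cocircuit $\{e,e'\}$ in one element. In that case $Z\subseteq H$ and $L_Z=(L_Z\cap L_{\{e\}})\oplus\kk\ell_H$.
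\end{proof}

\begin{remark}
\label{rem:sharp}
The converse statements in Theorem~\ref{thm:main}(a) and (c) fail for every $k\leq-2$. Take $1-k$ pairwise nonparallel vectors in $\kk^2$ and double three of them, so that $n=4-k$. The generators of $\cI_k(V)$ are three linearly independent squares and some cubes. Thus $\cI_k(V)=(x_1,x_2)^2$ is monomial and contains no linear form. But $V$ has three cyclic flats of rank one, so it is not in transversal position in any coordinates.
\end{remark}

\section{Connection with tropical geometry and Stanley's conjecture}
\label{sec:tropical}

We now define parking functions in a way that does not need the power ideal to be monomial. Let $C=(c_{j,s})$ be a nonnegative real matrix with rows indexed by $[d]$, columns indexed by an $n$-element set $S$, and no zero column. Given $\xi\in\nnRd$, say that $j$ \defn{wins} $s$ at $\xi$ if
\[
c_{j,s}\xi_j>0\qquad\text{and}\qquad c_{j,s}\xi_j>c_{i,s}\xi_i\quad\text{for all }i\neq j.
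\]
Let $m_j(\xi)$ be the number of columns won by $j$, and let $m(\xi):=(m_1(\xi),\ldots,m_d(\xi))$. The points at which nobody wins $s$ form a tropical hyperplane, written multiplicatively.

\begin{definition}
A vector $q\in\nnZd$ is a \defn{$C$-parking function} if there is no nonzero $\xi\in\nnRd$ with $m(\xi)\leq q$.

A $d$-element set $B\subseteq S$ is \defn{tropically nonsingular} if the maximum of $\prod_jc_{j,\sigma(j)}$ over all bijections $\sigma\colon[d]\to B$ is positive and attained exactly once. A subset of $S$ is \defn{$C$-spanning} if it contains a tropically nonsingular set.
\end{definition}

The $C$-parking functions clearly form an order ideal of $\nnZd$.

\begin{theorem}
\label{thm:tropical}
For every such matrix $C$,
\begin{equation}
\label{eq:count}
\sum_{q\ C\textup{-parking}}z^{|q|}=\sum_{T\ C\textup{-spanning}}z^{n-|T|}(1-z)^{|T|-d}.
\end{equation}
Moreover, every maximal $C$-parking function $q$ is of the form $m(\xi)-\one$ and satisfies $|q|=n-d$. In particular, the $C$-parking functions form a finite pure order ideal.
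\end{theorem}

The proof rests on three facts. First, winning is an open condition on $\xi$, invariant under positive scaling. Second,
\begin{equation}
\label{eq:monotone}
\text{if $\zeta\geq\xi$, $\zeta_j=\xi_j$ and $j$ wins $s$ at $\zeta$, then $j$ wins $s$ at $\xi$.}
\end{equation}
Third, let $\Delta:=\{\xi\in\nnRd\colon\sum_j\xi_j=1\}$. The open version of the KKM lemma~\cite{KKM29} says that if open subsets $G_1,\ldots,G_d$ cover $\Delta$ and each $G_j$ avoids the facet $\xi_j=0$, then they have a common point.

We write $\vee$ for the coordinatewise maximum, and put
\[
X(q):=\{\xi\in\Delta\colon m(\xi)\leq q\},\qquad Y(T):=\{\xi\in\Delta\colon\text{no }s\in T\text{ is won at }\xi\}.
\]
The next lemma is the known characterization of full tropical rank~\cite{IR09,AGG12}. We include a short proof.

\begin{lemma}
\label{lem:rank}
The set $Y(T)$ is empty if and only if $T$ is $C$-spanning.
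\end{lemma}

\begin{proof}
Let $B\subseteq T$ be tropically nonsingular with optimal bijection $\sigma$, and suppose $\xi\in Y(T)$. For each $j$ with $\xi_j>0$ there is $\pi(j)\neq j$ with
\[
c_{\pi(j),\sigma(j)}\,\xi_{\pi(j)}\geq c_{j,\sigma(j)}\,\xi_j>0.
\]
The map $\pi$ sends the support of $\xi$ to itself, so it has a cycle. Reassign $\sigma(j)$ to $\pi(j)$ along this cycle. Multiplying the inequalities shows that the new bijection is also optimal, a contradiction.

Conversely, suppose $Y(T)=\emptyset$. The open cones $U_{j,s}:=\{\xi\colon j\text{ wins }s\text{ at }\xi\}$, for $j\in[d]$ and $s\in T$, cover $\nnRd\setminus\{0\}$. Choose a minimal subcover. Each $j$ occurs in it, because $\bfe_j$ is covered. Suppose that it has two members $U_{j,s}$ and $U_{j,s'}$ with the same $j$. By minimality there are points $\xi$, $\xi'$ lying only in the first and only in the second, and we may scale them so that $\xi_j=\xi'_j$. Some member $U_{i,t}$ contains $\xi\vee\xi'$. By~\eqref{eq:monotone} it contains $\xi$ or $\xi'$, so $i=j$. But then~\eqref{eq:monotone} shows that it contains both, a contradiction.

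So the subcover is $U_{1,s_1},\ldots,U_{d,s_d}$. By the KKM lemma there is a positive vector $\xi$ at which each $j$ wins $s_j$. The $s_j$ are therefore distinct, and $j\mapsto s_j$ is the only bijection $\sigma$ onto $\{s_1,\ldots,s_d\}$ that maximizes $\prod_jc_{j,\sigma(j)}\xi_j$. Hence this set is tropically nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
The hyperplanes $c_{i,s}\xi_i=c_{j,s}\xi_j$, for $i\neq j$ and $c_{i,s}c_{j,s}\neq0$, subdivide $\Delta$ into a polytopal complex. The winners are constant on the relative interior of each cell $\gamma$, and we write $m(\gamma)$ for the value of $m$ there. The sets $X(q)$ and $Y(T)$ are closed unions of such relative interiors, hence subcomplexes.

Each coordinate of $\xi\vee\eta$ agrees with that of $\xi$ or of $\eta$. So by~\eqref{eq:monotone}, the cones over $X(q)$ and $Y(T)$ are closed under $\vee$. As is usual for tropically convex sets~\cite{DS04}, these subcomplexes are then empty or contractible: if $\eta$ is a point of one of them, the map $(\xi,t)\mapsto(1-t)\xi\vee t\eta$, rescaled into $\Delta$, contracts it to $\eta$. Their Euler characteristics are thus $0$ if they are empty and $1$ otherwise.

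Put $K(z):=\sum_\gamma(-1)^{\dim\gamma}z^{|m(\gamma)|}$, summed over the nonempty cells. Exchanging the order of summation gives
\[
\sum_{q\colon X(q)\neq\emptyset}z^{|q|}=\sum_\gamma(-1)^{\dim\gamma}\sum_{q\geq m(\gamma)}z^{|q|}=\frac{K(z)}{(1-z)^d}.
\]
Let $F_\gamma$ be the set of the $n-|m(\gamma)|$ columns not won on the relative interior of $\gamma$. In the same way,
\[
\sum_{T\colon Y(T)\neq\emptyset}z^{n-|T|}(1-z)^{|T|}=\sum_\gamma(-1)^{\dim\gamma}\sum_{T\subseteq F_\gamma}z^{n-|T|}(1-z)^{|T|}=K(z).
\]
The corresponding sums over all $q$ and over all $T$ equal $(1-z)^{-d}$ and $1$. By Lemma~\ref{lem:rank}, both sides of~\eqref{eq:count} therefore equal $(1-K(z))/(1-z)^d$. The right side of~\eqref{eq:count} is a polynomial, so there are finitely many $C$-parking functions.

Now let $q$ be a maximal one, and choose $\xi^i\in X(q+\bfe_i)$ for each $i\in[d]$. For $\lambda\in\Delta$ put
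\[
\xi(\lambda):=\lambda_1\xi^1\vee\cdots\vee\lambda_d\xi^d\neq0,\qquad G_j:=\{\lambda\in\Delta\colon m_j(\xi(\lambda))>q_j\}.
\]
The sets $G_j$ are open, and they cover $\Delta$ because $q$ is a $C$-parking function. Let $\lambda\in G_j$. If $\xi(\lambda)_j=\lambda_i\xi^i_j$ for some $i\neq j$, then~\eqref{eq:monotone} gives $m_j(\xi(\lambda))\leq m_j(\xi^i)\leq q_j$, which is false. Hence $\xi(\lambda)_j=\lambda_j\xi^j_j$, and this number is positive since $j$ wins a column. In particular $G_j$ avoids the facet $\lambda_j=0$. Also $m_j(\xi(\lambda))\leq m_j(\xi^j)\leq q_j+1$, again by~\eqref{eq:monotone}.

By the KKM lemma, the open set $G=\bigcap_jG_j$ is nonempty. For $\lambda\in G$ we have shown that
\[
\xi(\lambda)=(\lambda_1\xi^1_1,\ldots,\lambda_d\xi^d_d)\in\RR_{>0}^d\qquad\text{and}\qquad m(\xi(\lambda))=q+\one.
\]
The positive multiples of these points fill an open subset of $\RR^d$. One of them therefore avoids all the subdividing hyperplanes. At that point every column is won, so $|q|+d=n$.
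\end{proof}

We return to power ideals. The coefficients of $\Hilb(\cP_0(V);z)=z^{n-d}\cT_{M^\perp}(z^{-1},1)$ form the $h$-vector of the independence complex of $M^\perp$. Stanley's conjecture for $M^\perp$ asserts that they count, by degree, the elements of a pure order ideal of monomials.

\begin{corollary}
\label{cor:valued}
Let $\kk$ carry a non-Archimedean absolute value $\|\cdot\|$, and let $V$ be a configuration of nonzero vectors spanning $\kk^d$. Suppose that in the Leibniz expansion of each nonzero maximal minor of $V$, one term has larger absolute value than all the others. Put $c_{j,s}:=\|(v_s)_j\|$. Then
\[
\Hilb(\cP_0(V);z)=\sum_{q\ C\textup{-parking}}z^{|q|},
\]
and Stanley's conjecture holds for $M(V)^\perp$.
\end{corollary}

\begin{proof}
Every basis is tropically nonsingular by hypothesis. Every tropically nonsingular set is a basis by the ultrametric inequality. Now compare Theorems~\ref{thm:hilbert} and~\ref{thm:tropical}.
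\end{proof}

\begin{corollary}
\label{cor:stanley}
Let $\kk=\QQ(t_1,\ldots,t_a,u_1,\ldots,u_b)$ be a rational function field. Let $V$ span $\kk^d$ and be obtained by repeating, any number of times, the members of a list of vectors of the following two kinds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bfe_i-g\,\bfe_j$, where $i\neq j$ and $g=t_1^{p_1}\cdots t_a^{p_a}$ with $p_1,\ldots,p_a\in\ZZ$;
\item nonzero vectors whose nonzero coordinates are among $u_1,\ldots,u_b$, each of these indeterminates occurring at most once in the whole list.
\end{enumerate}
Then Stanley's conjecture holds for $M(V)^\perp$. In particular, it holds for all series extensions of cotransversal matroids, and for the duals of frame matroids of gain graphs over torsion-free abelian groups.
\end{corollary}

\begin{proof}
Give the indeterminates multiplicatively independent positive real absolute values, and give a nonzero polynomial the largest absolute value of its monomials. This extends to a non-Archimedean absolute value on $\kk$ that separates distinct Laurent monomials. We check the hypothesis of Corollary~\ref{cor:valued}.

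A nonzero maximal minor has no repeated column. Suppose that two bijections $\sigma\neq\sigma'$ give terms of maximal absolute value in it. They differ along disjoint alternating cycles. Switching $\sigma$ along one cycle multiplies the absolute value by a factor at most $1$, and the product of these factors is $1$. So we may assume that there is only one cycle.

The two terms are equal up to sign, so they use the same entry of each column of kind (ii). The columns of the cycle are therefore of kind (i), and they vanish outside the rows of the cycle. The square matrix on these rows and columns has a determinant with exactly two nonzero terms, which are equal up to sign. The signs are opposite, because the rows sum to zero when all $t_i$ are set to $1$. So these columns are linearly dependent, a contradiction.

Vectors of kind (ii) represent all parallel extensions of loopless transversal matroids. For a gain graph over a torsion-free abelian group, the gains generate a group isomorphic to some $\ZZ^a$. Its frame matroid is then represented by vectors of kind (i), unit vectors and zero vectors~\cite{Zas03}. Deleting one row for each balanced component makes the configuration spanning without changing its matroid. Vectors with a single nonzero coordinate can be rescaled to be of kind (ii). In both cases loops may be discarded, since they do not affect $\Hilb(\cP_0(V);z)$.
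\end{proof}

\begin{example}
Let $V$ consist of the incidence vectors of a connected loopless graph $G$ on $\{0,1,\ldots,d\}$, with row $0$ removed. Then $C$ has entries $0$ and $1$. For the indicator vector $\one_U$ of $U\subseteq[d]$ and for $j\in U$, the number $m_j(\one_U)$ counts the edges from $j$ to vertices outside $U$. Moreover $m(\xi)\geq m(\one_U)$ when $U$ is the set where $\xi\neq0$ is largest. So the $C$-parking functions are the $G$-parking functions of~\cite{PS04}.

If instead $V$ consists of distinct vectors of kind (ii), it is in transversal position. Every vector $q\leq m(\xi)-\one$ satisfies the inequalities of Corollary~\ref{cor:basis} with $k=0$. By Theorem~\ref{thm:tropical} and a comparison of cardinalities, the $C$-parking functions are exactly the $A$-parking functions of~\cite{Sar18}.

Finally, take $d\geq3$ and the vectors $\bfe_i$, $\bfe_i-\bfe_j$ and $\bfe_i-t_1\bfe_j$ for $i<j$, with arbitrary positive multiplicities. This matroid has the self-dual minors $U_{2,4}$ and $M(K_4)$, so its dual is neither regular nor a gammoid. The dual is thus not cographic, not cotransversal and not a positroid, and by~\cite{DHMOX26} it has no cycle system. It satisfies Stanley's conjecture by Corollary~\ref{cor:stanley}.
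\end{example}

\begin{remark}
Corollary~\ref{cor:valued} is a statement about Hilbert functions. For graphs, and for distinct vectors of kind (ii), the $C$-parking monomials are moreover a basis of $\cP_0(V)$, by~\cite{PS04} and Corollary~\ref{cor:basis}. We have not been able to decide whether this is so for all the configurations of Corollary~\ref{cor:stanley}.
\end{remark}

\end{document}
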